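\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\conv}{\rightrightarrows}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{Regulous approximation without sprays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a nonsingular real algebraic variety and $Y$ a uniformly rational one. Kucharz proved that, for $k\geq1$, a smooth map $X\to Y$ is a $\C^k$ limit of $k$-regulous maps exactly when its homotopy class contains a $k$-regulous map. We give a short elementary proof. A homotopy is cut into finitely many modifications, each taking place in one chart of $Y$, and each modification is approximated by an explicit rational formula. No dominating sprays, inverse function theorem or \L{}ojasiewicz inequalities are used. The variety $X$ need not be compact, and the argument is the same for all $0\leq k\leq\infty$.
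\end{abstract}

\section{Introduction}\label{sec:1}

A basic problem of regulous geometry is to decide which smooth maps between real algebraic varieties are limits of rational maps of a prescribed differentiability class. For a large family of targets, Kucharz \cite{K} showed that the answer depends only on the homotopy class of the map. Our purpose is to derive his theorem directly from the Weierstrass approximation theorem.

Real algebraic varieties and regular maps are understood as in \cite{BCR,K}. In particular, each variety is isomorphic to an algebraic subset of some $\R^n$. Topological terms not preceded by ``Zariski'' refer to the Euclidean topology. For nonsingular varieties $X$, $Y$ and $0\leq k\leq\infty$, the \emph{$\C^k$ topology} on $\C^k(X,Y)$ is the weak one, in which derivatives of order at most $k$ converge uniformly on compact sets. A \emph{$k$-regulous map} $X\to Y$ is a $\C^k$ map that is regular on some Zariski open dense subset of $X$.

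\begin{definition}
We call a real algebraic variety of dimension $n$ \emph{uniformly rational} if it is covered by Zariski open sets, each isomorphic to a Zariski open subset of $\R^n$.
\end{definition}

Spheres and Grassmannians are examples, and others are listed in \cite[Example~1.3]{K}. For $1\leq k<\infty$ and $f$ of class $\C^\infty$, the following statement is \cite[Theorem~1.2]{K}.

\begin{theorem}\label{th:main}
Let $0\leq k\leq\infty$, and let $f\colon X\to Y$ be a $\C^k$ map from a nonsingular real algebraic variety to a uniformly rational one. Each of the conditions below implies the other.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Every neighborhood of $f$ in $\C^k(X,Y)$ contains a $k$-regulous map.
\item The homotopy class of $f$ contains a $k$-regulous map.
\end{enumerate}
\end{theorem}

The earlier proofs known to us use dominating sprays, a tool of Gromov \cite{G} brought into real algebraic geometry by Bochnak and Kucharz \cite{BoK}. In \cite{K}, a dominating $k$-regulous spray on $Y$ is assembled from local ones. This takes two arguments of \L{}ojasiewicz type and the stratification theorem of Koll\'ar and Nowak \cite{KN}. Homotopies are then lifted to iterates of the spray by the inverse function theorem. Later Banecki, building on joint work with Kucharz \cite{BaK}, showed that $Y$ even has a regular dominating spray \cite[Theorem~2.6 and Proposition~2.11]{B1}. Together with \cite[Theorem~4.2]{K}, this gives a second proof for $1\leq k\leq\infty$. On that route one still glues local sprays into a dominating one, makes it everywhere defined by a \L{}ojasiewicz inequality, and lifts the homotopy through a right inverse of the spray.

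Two observations make these three steps unnecessary. First, we subdivide the homotopy in space as well as in time. Each piece then involves a single chart of $Y$, so nothing has to be glued, and lifting is replaced by a subtraction and a division. Second, we realize $X$ and $Y$ as \emph{bounded} sets. The Weierstrass theorem then applies on the whole of $X$, and uniform convergence alone keeps our denominators away from zero.

The algebraic ingredient is not new, although we prove it in full. Rescaling a deformation by a function that vanishes outside a chart goes back to \cite[3.5.B]{G} and is used in \cite[Lemma~2.9]{K}. Our Lemma~\ref{lem:patch} is essentially \cite[Lemma~2.1]{B1}. The cancellation that opens the proof of Lemma~\ref{lem:key} is a variant of \cite[Lemma~3.2]{B1}, which is traced there to \cite[Lemma~6.4]{BaK} and is applied to a local retraction in \cite[Section~3]{B3}. Advancing a homotopy by partial sums of a partition of unity is a classical device from the theory of fibrations, see \cite{D}. Our contribution is to combine these ideas so that no theory of sprays is needed. The values $k=0$ and $k=\infty$ come at no extra cost, but we claim novelty only for the proof.

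Section~\ref{sec:2} treats a modification inside one chart, and Section~\ref{sec:3} cuts a homotopy into such modifications. In Section~\ref{sec:4} we deduce Theorem~\ref{th:main} and record a refinement.

\section{Local retractions and local modifications}\label{sec:2}

\begin{notation}\label{not}
Let $k$, $X$, $Y$ be as in Theorem~\ref{th:main}. Inverse stereographic projection identifies $\R^n$ biregularly with a punctured sphere. We may therefore assume that $X\subset\R^l$ and $Y\subset\R^m$ are bounded Zariski locally closed sets. Being nonsingular, they are $\C^\infty$ submanifolds.

For $\C^k$ maps $X\to\R^m$, we write $f_i\conv f$ if $f_i$ tends to $f$ both uniformly on $X$ and in the $\C^k$ topology. A $\C^k$ map $f\colon X\to Y$ is \emph{attainable} if $f_i\conv f$ for some sequence of $k$-regulous maps $f_i\colon X\to Y$.
\end{notation}

\begin{definition}\label{def:patch}
A \emph{patch} is a set $U=Y\cap\{Q\neq0\}$, where $Q$ is a polynomial on $\R^m$ for which there is a polynomial map $P\colon\R^m\to\R^m$ such that $P/Q$ sends $\{Q\neq0\}$ into $Y$ and fixes each point of $U$.
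\end{definition}

\begin{lemma}\label{lem:patch}
The patches cover $Y$.
\end{lemma}

\begin{proof}
Given $a\in Y$, take a Zariski open neighborhood $Y_0$ of $a$ in $Y$, a Zariski open set $V\subset\R^n$, and regular maps $\varphi\colon Y_0\to V$, $\psi\colon V\to Y_0$ with $\psi\circ\varphi=\mathrm{id}$. Near $a$, the map $\varphi$ is given by quotients of polynomials. These define a regular map $\Phi\colon W\to\R^n$ on a Zariski open neighborhood $W$ of $a$ in $\R^m$, with $W\cap Y\subset Y_0$ and $\Phi=\varphi$ on $W\cap Y$. Shrink $W$ so that $\Phi(W)\subset V$ and $\psi\circ\Phi=P/Q$, where $P$, $Q$ are polynomial and $Q$ has no zero in $W$. Multiplying $P$ and $Q$ by a polynomial with zero set $\R^m\setminus W$, we see that $W\cap Y$ is a patch.
\end{proof}

The next lemma contains all the approximation that we need.

\begin{lemma}\label{lem:key}
Let $f,g\colon X\to Y$ be $\C^k$ maps that agree outside a compact set $C\subset X$, and suppose that $f(C)\cup g(C)$ lies in a patch $U$. If $f$ is attainable, then so is $g$.
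\end{lemma}

\begin{proof}
Let $P$, $Q$ be as in Definition~\ref{def:patch}. For $y,w\in\R^m$ and $t\in\R$, expand
\[
P(y+tw)=P(y)+tA(y,w,t),\qquad Q(y+tw)=Q(y)+tB(y,w,t),
\]
where $A$ and $B$ are polynomial and vanish for $w=0$. With $q=Q(y)$, define polynomial maps
\[
N(y,w)=y+qA(y,w,q^2),\qquad D(y,w)=1+qB(y,w,q^2).
\]
Since $P(y)=qy$ for $y\in U$, we have
\begin{align}
N(y,w)&=\frac{P(y+q^2w)}{q}, & D(y,w)&=\frac{Q(y+q^2w)}{q} &&\text{if } y\in U,\label{eq:in}\\
N(y,w)&=y, & D(y,w)&=1 &&\text{if } q=0 \text{ or } w=0.\label{eq:out}
\end{align}
A point $y\in Y$ either lies in $U$ or has $q=0$. Hence
\begin{equation}\label{eq:Y}
N(y,w)/D(y,w)\in Y\quad\text{whenever } y\in Y \text{ and } D(y,w)\neq0.
\end{equation}

Define $v\colon X\to\R^m$ by
\[
v=\frac{g-f}{Q(f)^2}\quad\text{on } f^{-1}(U),\qquad v=0\quad\text{on } X\setminus C.
\]
These two open sets cover $X$ and the formulas agree on their intersection, so $v$ is a $\C^k$ map with compact support. Using \eqref{eq:in} on $C$ and \eqref{eq:out} outside $C$, we get
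\[
D(f,v)=\begin{cases}Q(g)/Q(f)&\text{on } C,\\ 1&\text{on } X\setminus C,\end{cases}
\qquad\text{and}\qquad \frac{N(f,v)}{D(f,v)}=g\quad\text{on } X.
\]
As $C$ is compact and $g(C)\subset U$, the function $D(f,v)$ is bounded away from zero on $X$.

By a partition of unity, $v$ extends to a $\C^k$ map on $\R^l$. The Weierstrass theorem (with derivatives), applied on a cube containing $X$, gives polynomial maps $v_i\conv v$. Choose also $k$-regulous maps $f_i\colon X\to Y$ with $f_i\conv f$. The maps $f$ and $v$ are bounded, and polynomials are uniformly continuous on bounded sets. Hence $N(f_i,v_i)$ and $D(f_i,v_i)$ converge uniformly on $X$ to the bounded maps $N(f,v)$ and $D(f,v)$. For large $i$, the function $D(f_i,v_i)$ therefore has no zero on $X$, and the maps
\[
g_i=\frac{N(f_i,v_i)}{D(f_i,v_i)}
\]
converge to $g$ uniformly. By the chain rule, they are of class $\C^k$ and converge to $g$ in the $\C^k$ topology. They take values in $Y$ by \eqref{eq:Y}, and $g_i$ is regular wherever $f_i$ is. Thus $g$ is attainable.
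\end{proof}

\section{Compactly supported homotopies}\label{sec:3}

We keep Notation~\ref{not} and write $G_t=G(\cdot,t)$ for the stages of a homotopy $G$.

\begin{proposition}\label{prop}
Let $G\colon X\times[0,1]\to Y$ be a $\C^k$ map such that $G(x,t)$ is independent of $t$ for $x$ outside a compact set $L\subset X$. If $G_0$ is attainable, then so is $G_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:patch} and the Lebesgue number lemma, there is a positive integer $n$ such that $G(C\times J)$ lies in a patch whenever $C\subset L$ and $J\subset[0,1]$ have diameter at most $1/n$. Choose nonnegative $\C^\infty$ functions $\mu_1,\dots,\mu_p$ on $X$, with supports of diameter at most $1/n$, whose sum is at most $1$ on $X$ and equals $1$ on $L$.

Fix an integer $s$ with $0\leq s<n$, and put
\[
h_j(x)=G\Bigl(x,\frac{s+\mu_1(x)+\dots+\mu_j(x)}{n}\Bigr),\qquad j=0,\dots,p.
\]
Then $h_0=G_{s/n}$. Also $h_p=G_{(s+1)/n}$, because the $\mu_j$ sum to $1$ on $L$ and $G$ is stationary elsewhere. The maps $h_{j-1}$ and $h_j$ agree outside the compact set $C_j=L\cap\supp\mu_j$. Both send $C_j$ into $G(C_j\times[\frac sn,\frac{s+1}n])$, which lies in a patch. Applying Lemma~\ref{lem:key} for $j=1,\dots,p$, we find that $G_{(s+1)/n}$ is attainable if $G_{s/n}$ is. Induction on $s$ finishes the proof.
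\end{proof}

\section{Applications}\label{sec:4}

To pass to Theorem~\ref{th:main} we use two standard topological facts, which play the same role in \cite{K}. First, homotopic $\C^k$ maps between $\C^\infty$ manifolds are joined by a homotopy of class $\C^k$. (Make the homotopy stationary near $t=0,1$ and smooth it away from the ends, as in the proof of \cite[Proposition~10.22]{L}.) Second, a real algebraic variety deformation retracts onto a compact subset \cite[Corollary~9.3.7]{BCR}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(b)$\Rightarrow$(a). Let $F$ be a $\C^k$ homotopy with $F_0$ $k$-regulous and $F_1=f$, and let $\U$ be a neighborhood of $f$ in $\C^k(X,Y)$. By the definition of the $\C^k$ topology, there is a compact set $K\subset X$ such that every $\C^k$ map equal to $f$ near $K$ is an interior point of $\U$. Take a compactly supported $\C^\infty$ function $\chi\colon X\to[0,1]$ equal to $1$ near $K$, and set
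\[
G(x,t)=F(x,t\chi(x)).
\]
The map $G_0=F_0$ is $k$-regulous, hence attainable. By Proposition~\ref{prop} with $L=\supp\chi$, the map $G_1$ is attainable too. Since $G_1=f$ near $K$, the set $\U$ contains a $k$-regulous map.

(a)$\Rightarrow$(b). Let $\rho\colon X\to X$ be a map homotopic to the identity with compact image, and let $\pi\colon T\to Y$ be the retraction of a tubular neighborhood of $Y$ in $\R^m$. Choose a $k$-regulous map $g$ so close to $f$ that the segment from $f(x)$ to $g(x)$ lies in $T$ for each $x\in\rho(X)$. Applying $\pi$ to these segments gives $f\circ\rho\simeq g\circ\rho$, and hence $f\simeq g$.
\end{proof}

The argument proves somewhat more. Following \cite{B1}, call $Y$ \emph{uniformly retract rational} if it is covered by Zariski open sets whose identity maps factor, by regular maps, through Zariski open subsets of affine spaces.

\begin{theorem}\label{th:ref}
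Theorem~\ref{th:main} holds for every nonsingular uniformly retract rational variety $Y$. Moreover, if $f$ is homotopic to a $k$-regulous map $F_0$, then the approximating maps can be chosen regular on every Zariski locally closed subset of $X$ on which $F_0$ is regular.
\end{theorem}

\begin{proof}
Uniform rationality entered only in Lemma~\ref{lem:patch}, whose proof uses just the identity $\psi\circ\varphi=\mathrm{id}$. For the second assertion, require in the definition of attainability that the $f_i$ be regular on all the subsets in question. Then $F_0$ is still attainable, and in Lemma~\ref{lem:key} the maps $g_i$ inherit this property from the $f_i$. The rest is unchanged.
\end{proof}

By Banecki's theorem that nonsingular retract rational varieties are uniformly retract rational \cite[Theorem~1.8]{B2}, Theorem~\ref{th:ref} applies to all nonsingular rational targets. When $Y$ is a sphere, it yields the stratified statement \cite[Corollary~4.4]{K}, on which the results of that paper about approximation by nice regulous maps are based. We do not reprove \cite[Theorem~4.2]{K}, where the existence of a dominating spray is the hypothesis.

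\begin{thebibliography}{99}

\bibitem{B1} J.~Banecki, \emph{Relative Stone--Weierstrass theorem for mappings between varieties}, arXiv:2408.09233.

\bibitem{B2} J.~Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.

\bibitem{B3} J.~Banecki, \emph{Homotopy properties of regular mappings into real retract rational varieties}, arXiv:2505.11203.

\bibitem{BaK} J.~Banecki and W.~Kucharz, \emph{Approximation of maps between real algebraic varieties}. Cited here after \cite{B1}.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, Berlin, 1998.

\bibitem{BoK} J.~Bochnak and W.~Kucharz, \emph{On approximation of maps into real algebraic homogeneous spaces}, J. Math. Pures Appl. 161 (2022), 111--134.

\bibitem{D} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2) 78 (1963), 223--255.

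\bibitem{G} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem{KN} J.~Koll\'ar and K.~Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. 279 (2015), 85--97.

\bibitem{K} W.~Kucharz, \emph{Approximation and homotopy in regulous geometry}, Compos. Math. 160 (2024), 1--20. Numbering as in arXiv:2302.01055.

\bibitem{L} J.~M.~Lee, \emph{Introduction to Smooth Manifolds}, Grad. Texts in Math. 218, Springer, New York, 2003.

\end{thebibliography}

\end{document}
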